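\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}

\title{Spin-qubit gates that cancel power and frequency drift to any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spin-qubit gates drift along two calibration axes, drive power and frequency, and the BIR-4 and CORPSE pulses recently benchmarked in silicon each protect only one. For general rotations, explicit pulses that protect both have been limited to low orders or found by numerical search. Here we build every single-qubit gate from copies of one uncalibrated pulse, separated by phase jumps given in closed form. With at most $4n(n+1)$ copies the error is at most $(2n+4)(1-P_\pi)^{n/2}$, where $P_\pi$ is the probability that two consecutive copies flip the spin. All systematic errors therefore cancel together, to any chosen order, and the gates converge under any miscalibration that leaves $P_\pi>0$. What remains is an unobservable phase reference shared by all gates, which a second construction removes with the same quadratic scaling. For the parameters of the silicon device, a $4.4\,\mu$s sequence has a coherent infidelity below $0.42\%$ for every gate, over a factor of 2 in power and $\pm1.3$\,MHz of offset at the same time. The results are analytical.
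\end{abstract}

A quantum-dot spin qubit reaches its best fidelity only while its Rabi and resonance frequencies are accurately known. Both drift, and the cost of tracking them grows with the processor. Pushp \emph{et al.}~\cite{Pushp} recently showed that pulse design can replace part of this tracking. In a Si/SiGe device, the adiabatic pulse BIR-4~\cite{Garwood} kept a $99\%$ Clifford fidelity over a factor of 2 in power, and the composite pulse CORPSE~\cite{Cummins} kept it over $\pm0.9$\,MHz of offset. Each leaves the other axis exposed. CORPSE is as sensitive to power as a square pulse, and a $1.3$\,MHz charge jump reduced the angle between the $X$ and $Y$ axes of BIR-4 to about $80^\circ$.

Amplitude errors alone can be cancelled to any order~\cite{Brown,Low}, but much less is known when a detuning is also present. Concatenated and switchback sequences cancel both errors to first order for any rotation~\cite{Bando,Kukita}. Tonchev and Vitanov give $X$ and Hadamard gates of up to 15 segments, the longer ones by numerical optimization~\cite{TV}. Universal $\pi/2$ sequences have just been found numerically through fifth order, but they stabilize only the transition probability and are not gates~\cite{Tonchev}. Arbitrary order has been reached for special targets, namely the identity and $z$ rotations~\cite{Genov,DAlessandro} and the NOT gate~\cite{Jones}. Ensemble control theory guarantees that accurate pulses exist for every gate~\cite{Li,Robin}, without saying how long they must be.

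Here we give closed-form sequences that reach any order, in both errors, for every single-qubit gate. Their length is quadratic in the order, and their error bound holds for miscalibration of any size. On a fixed window of powers and frequencies, an error $\eta$ therefore costs a time $O(\log^2(1/\eta))$ at bounded drive amplitude. We know of no earlier construction with either guarantee for general rotations. We then evaluate the bound for the device of ref.~\cite{Pushp}, on a window that contains its BIR-4 power range, its CORPSE frequency range and its charge jump.

\subsection*{Model and primitive pulse}

Write $Z(\chi)=e^{-i\chi\sigma_z/2}$ and $X(\theta)=e^{-i\theta\sigma_x/2}$, and label the $\sigma_z$ eigenstates $0$ and $1$. The only physical pulse is a nominal $\pi/2$ pulse with an unknown propagator $V\in SU(2)$. For a square pulse with nominal Rabi frequency $\nu_1$ and duration $1/(4\nu_1)$,
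\begin{equation}\label{eq:V}
V=\exp\!\Big[-\frac{i\pi}{4}(a\sigma_x+d\sigma_z)\Big],
\end{equation}
where $a$ is the delivered amplitude relative to its nominal value and $d=\delta/\nu_1$ is the scaled detuning. The calibrated point is $(a,d)=(1,0)$.

We make two assumptions. First, $V$ is the same for every pulse in a run of a circuit, although it may change arbitrarily between runs. Second, shifting the carrier phase by $\phi$ turns $V$ into $Z(\phi)VZ(-\phi)$. A factor $Z(\chi)$ is then an exact and instantaneous phase jump, applied by subtracting $\chi$ from the phase of all later pulses~\cite{McKay}. These are the usual assumptions for universal composite pulses~\cite{Tonchev,Genov}. Theorem~\ref{thm:main} does not use equation~\eqref{eq:V}, so it also covers pulse edges, amplifier compression and frequency-dependent power delivery, provided they repeat from pulse to pulse.

Two measurable probabilities control the error: the spin-flip probability $P_{\pi/2}=|V_{10}|^2$ after one pulse, and $P_\pi=|(V^2)_{10}|^2$ after two. We set
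\begin{equation}
h=1-2P_{\pi/2},\qquad r=\sqrt{1-P_\pi}.
\end{equation}
Both vanish at the calibrated point, and $|h|\le r$ always (Methods). The error $\eta$ of a gate is its operator-norm distance from the target, up to a global sign. The average gate infidelity is at most $\tfrac23\eta^2$.

\subsection*{Undoing a miscalibrated pulse with a pulse train}

On resonance, reversing the carrier phase inverts a pulse exactly. Off resonance it does not, because the detuning keeps its sign. This missing inverse is a known obstacle to high-order compensation~\cite{Alway}. We supply it with a train of $q$ double pulses whose phase jumps grow linearly (operators act from right to left):
\begin{equation}\label{eq:Q}
Q=Z\!\Big(\frac{2\pi(q-1)}{q}\Big)V^2\cdots Z\!\Big(\frac{2\pi}{q}\Big)V^2\,Z(0)V^2 .
\end{equation}
Played twice, the train nearly refocuses, whatever $V$ is (Methods):
\begin{equation}\label{eq:refocus}
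\|Q^2+I\|\le 2r^q .
\end{equation}
Let $\widetilde V=Q^2V^{-1}$ be the doubled train with its first pulse left out. It contains $4q-1$ ordinary pulses and lies within $2r^q$ of $-V^{-1}$. The block
\begin{equation}
\widetilde S(\chi)=V\,Z(\chi)\,\widetilde V
\end{equation}
is therefore within $2r^q$ of $-S(\chi)$, where $S(\chi)=VZ(\chi)V^{-1}$. The operator $S(\chi)$ rotates by exactly $\chi$ about an axis whose $z$ component is $h$. The block thus behaves like BIR-4: its angle is set by a phase jump, and miscalibration only tilts its axis.

The doubled train is a universally robust decoupling sequence of the type introduced by Genov \emph{et al.}~\cite{Genov} and analyzed in ref.~\cite{DAlessandro}. The same refocusing appears as a revival in electric quantum walks~\cite{Cedzich}. Obtaining an inverse by stopping a refocusing sequence one pulse short is also known, in settings where exact Pauli gates are available~\cite{Sardharwalla,Forward}. Here only phase jumps are exact, and the transverse gates are what we have to build.

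\subsection*{Returning the rotation axis to the equator}

A second linear ramp removes the tilt. Choose an even number $m=2l$ and set $\chi_j=(2j-1)\pi/m$ for $j=1,\dots,l$. The full sequence is
\begin{equation}\label{eq:U}
\begin{split}
U_{m,q}(\theta)={}&\widetilde S(\chi_l)\,Z(\pi)\,\widetilde S(\chi_{l-1})\cdots Z(\pi)\,\widetilde S(\chi_1)\;Z(\theta)\\
&\times\widetilde S(-\chi_1)\,Z(-\pi)\cdots\widetilde S(-\chi_{l-1})\,Z(-\pi)\,\widetilde S(-\chi_l).
\end{split}
\end{equation}
It contains $4mq$ pulses, and the target angle enters only through the central phase jump.

\begin{theorem}\label{thm:main}
For every $V\in SU(2)$ and every even $m\ge2$ there is an angle $\psi$ such that, for all $q\ge1$ and all $\theta$,
\begin{equation}\label{eq:main}
\big\|U_{m,q}(\theta)-Z(\psi)X(\theta)Z(-\psi)\big\|\le\sqrt2\,h^m+2m\,r^q .
\end{equation}
In particular, the choice $q=n$, $m=2\lceil n/2\rceil$ uses at most $4n(n+1)$ pulses and has error at most $(2n+4)r^n$.
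\end{theorem}

Any gate can be written as $G=Z(\alpha)X(\theta)Z(\beta)$. One sequence and two more phase jumps therefore implement $Z(\psi)GZ(-\psi)$ with the same error, and with the same $\psi$ for every $G$.

The angle $\psi$ depends on the miscalibration, but it only fixes which equatorial direction is called $x$. The factors $Z(\pm\psi)$ cancel between consecutive gates, commute with controlled-phase gates, and have no effect on initialization or readout along $z$. No circuit made of these operations can detect them. This is a special case of the gauge freedom of gate-set tomography~\cite{Nielsen}, and it moves no error into preparation or measurement. Precession during idle periods is a separate error, which can be suppressed by idling with $Q^2$.

For square pulses $r\le\frac\pi2\sqrt{(a-1)^2+d^2}$, so every error term of total degree below $n$ vanishes, including those that mix power and frequency. The bound also tends to zero far from calibration. It needs only $P_\pi>0$, which holds throughout the half-disc $a>0$, $a^2+d^2<4$. On any compact window inside this region, $n=O(\log(1/\eta))$ suffices for an error $\eta$.

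The profile $h^m$ is the one that Torosov and Vitanov obtained for the transition probability of resonant half-$\pi$ sequences~\cite{Torosov}. Equation~\eqref{eq:U} makes it available for an arbitrary unknown pulse and turns it into a complete gate set.

\subsection*{Gate error over a joint power and frequency window}

The device of ref.~\cite{Pushp} has $\nu_1=3.2$\,MHz, so each pulse lasts $78.125$\,ns. We take the window
\begin{equation}\label{eq:window}
0.84\le a\le1.19,\qquad |d|\le0.41,
\end{equation}
which spans a factor of 2 in delivered power and $\pm1.3$\,MHz of offset. None of the three pulses in that work covers it. In their ideal models, the worst-case infidelity of a $\pi$ rotation exceeds $16\%$ for the square pulse, $5\%$ for CORPSE and $12\%$ for BIR-4, for any choice of $\psi$ (Methods). The much higher randomized-benchmarking fidelity measured for detuned BIR-4 is attributed in ref.~\cite{Pushp} to the way its axis errors propagate in that experiment.

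Throughout the window $r\le\frac12$ and $|h|\le0.3$. The shortest sequences, with $m=2$, read
\begin{equation}\label{eq:short}
V\,Z(\chi_1)\,\widetilde V\,Z(\theta)\,V\,Z(-\chi_1)\,\widetilde V .
\end{equation}
Moving $\chi_1$ from $90^\circ$ to $\arccos(-9/191)\approx92.7^\circ$ nearly halves their worst-case tilt. With this choice and $q=7$, every gate has a coherent fidelity above $99.58\%$ at every point of the window (Table~\ref{tab}). A whole Clifford gate then takes $4.4\,\mu$s. For comparison, one BIR-4 pulse in ref.~\cite{Pushp} takes $2.5\,\mu$s, and the average BIR-4 Clifford as compiled there takes $4.7\,\mu$s.

\begin{table}[t]
\centering
\begin{tabular}{cccccc}
\toprule
$(m,q)$ & Pulses & Duration ($\mu$s) & Error $\eta$ & Coherent infidelity & Estimated fidelity\\
\midrule
$(2,6)$ & 48 & 3.75 & $0.110$ & $8.1\times10^{-3}$ & $99.0\%$\\
$(2,7)$ & 56 & 4.38 & $0.079$ & $4.2\times10^{-3}$ & $99.4\%$\\
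$(2,8)$ & 64 & 5.00 & $0.063$ & $2.7\times10^{-3}$ & $99.5\%$\\
$(4,10)$ & 160 & 12.5 & $0.0161$ & $1.8\times10^{-4}$ & $99.5\%$\\
$(6,14)$ & 336 & 26.3 & $0.0015$ & $1.5\times10^{-6}$ & $99.1\%$\\
\bottomrule
\end{tabular}
\caption{\textbf{Worst-case performance under simultaneous power and frequency drift.} The error and coherent infidelity are proved upper bounds over all gates and all points of the window~\eqref{eq:window}. Rows with $m=2$ use the adjusted $\chi_1$. The last column is only an estimate. It adds the phenomenological dephasing floor $(1-e^{-t/T_{\rm M}})/3$ of ref.~\cite{Pushp}, with $t$ the duration and $T_{\rm M}=1$\,ms.}
\label{tab}
\end{table}

\subsection*{Pinning the phase reference}

The angle $\psi$ matters if the qubit must share a phase reference with something else, as in a SWAP with a differently miscalibrated neighbor. A second construction removes it. Jones showed that nesting a nine-pulse antisymmetric sequence~\cite{Odedra} triples the error order of a NOT gate at each level, and noted that the result is limited to $\pi$ pulses~\cite{Jones}. We extend it to all rotations by cutting the nested pulse in half, using the relation between half-pulses and universal rotations found by Luy \emph{et al.}~\cite{Luy}.

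The transpose $A^{\mathsf T}$ of a propagator is available exactly, at any $a$ and $d$, by playing its waveform backwards with the sign of the $y$ quadrature reversed. With $\xi=\arccos(-\tfrac14)$ and a starting pulse $A_0$, define
\begin{equation}\label{eq:nest}
W_k=A_k^{\mathsf T}A_k,\qquad
A_{k+1}=A_k\,Z(-\xi)\,W_k^2\,Z(\pi)\,W_k\,Z(\pi-2\xi)\,W_k .
\end{equation}
The gate is
\begin{equation}\label{eq:L}
L_k(\theta)=Z(\tfrac\pi2)\,A_k\,Z(\theta)\,W_k\,A_k^{\mathsf T}\,Z(-\tfrac\pi2).
\end{equation}
Like BIR-4, it consists of four half-inversions. It contains $4\cdot9^k$ copies of $A_0$ or its transpose.

\begin{theorem}\label{thm:lab}
There is an absolute constant $K\ge1$ with the following properties.
\begin{enumerate}
\item[(i)] Let $A_0$ be the square pulse~\eqref{eq:V}, with $a>0$, $a^2+d^2<4$ and $Kr<1$. For $n=3^k$, the sequence $L_k(\theta)$ has $4n^2$ pulses and satisfies $\|L_k(\theta)+X(\theta)\|\le4(Kr)^n$.
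\item[(ii)] For every window $0<a_0\le a\le a_1$, $|d|\le d_1$ there is a time $T_0$ such that every gate can be implemented with error at most $\eta$ on the whole window, for any $0<\eta<1$, in a time at most $36\,T_0\log_2^2(4/\eta)$. The programmed amplitude never exceeds its nominal value.
\end{enumerate}
\end{theorem}

\section*{Conclusions}

One reproducible pulse and an accurate carrier phase are enough for arbitrarily accurate single-qubit control. The power and frequency need not be known, and there is no need to choose which of them to protect. A single Rabi measurement of $P_\pi$ bounds the coherent error of the entire gate set, so drift can be monitored without being corrected.

The results have three limitations. First, they concern errors that repeat from pulse to pulse. Fast noise, heating during a gate and errors in the phase jumps are not cancelled, and we have not tested the sequences experimentally. Second, we do not claim the shortest pulse for a given window. On moderate windows the numerically optimized $X$ and Hadamard gates of ref.~\cite{TV} are shorter and can be more accurate than our low-order sequences. The advance here is to reach every gate and every order with a proved bound. Third, the quadratic cost is not known to be optimal. An error of order $n$ requires a time at least linear in $n$ (Methods). Counting conditions suggests quadratic growth even for the transition probability alone~\cite{Tonchev}, but that count is not a lower bound, and the gap remains open.

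\section*{Methods}

\subsection*{Error measures}

If $G^\dagger U\in SU(2)$ has eigenvalues $e^{\pm i\vartheta}$, then $\|U-G\|=2|\sin(\vartheta/2)|$. The average gate fidelity is $F=(2+|\tr G^\dagger U|^2)/6$, so $1-F=\frac23\sin^2\vartheta\le\frac23\|U-G\|^2$.

Since $(V^2)_{10}=2V_{10}\operatorname{Re}V_{00}$, we have $P_\pi\le4P_{\pi/2}(1-P_{\pi/2})=1-h^2$, and hence $|h|\le r$. For the square pulse, $r=|(V^2)_{00}|$ vanishes at the calibrated point. The inequality $\|e^{-iH}-e^{-iH'}\|\le\|H-H'\|$ for Hermitian $H,H'$ then gives $r\le\frac\pi2\sqrt{(a-1)^2+d^2}$.

\subsection*{Trace of a phase-ramped train}

Both ramps rest on one identity. It is a form of the trace formula of Cedzich \emph{et al.}~\cite{Cedzich}, and we include a proof.

\begin{lemma}
Let $C$ be any $2\times2$ matrix, $N\ge1$, and $\varphi_k=\varphi+2\pi k/N$. Then
\[
\tr\big[Z(\varphi_{N-1})C\cdots Z(\varphi_1)C\,Z(\varphi_0)C\big]
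=(C_{00})^Ne^{-i\Phi}+(C_{11})^Ne^{i\Phi},
\qquad \Phi=\frac12\sum_{k=0}^{N-1}\varphi_k .
\]
\end{lemma}

\begin{proof}
Call the trace $f(\varphi)$. Expanding it over matrix indices gives $f(\varphi)=\sum_{|j|\le N}f_je^{ij\varphi/2}$. Increasing $\varphi$ by $2\pi/N$ replaces each $\varphi_k$ by $\varphi_{k+1}$. Because $Z(\varphi_N)=-Z(\varphi_0)$ and the trace is cyclic, $f(\varphi+2\pi/N)=-f(\varphi)$. Hence $f_j=0$ unless $e^{i\pi j/N}=-1$, that is, unless $j=\pm N$. These two frequencies arise only from the terms in which all indices equal $0$ or all equal $1$, and those are the two terms stated.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

\emph{The inverse.} Apply the lemma to equation~\eqref{eq:Q} with $C=V^2$ and $N=q$. Both diagonal entries of $V^2$ have modulus $r$, so $|\tr Q|\le2r^q$. The Cayley--Hamilton theorem gives $Q^2+I=(\tr Q)\,Q$, which proves equation~\eqref{eq:refocus}. Therefore
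\[
\|\widetilde S(\chi)+S(\chi)\|=\|VZ(\chi)(Q^2+I)V^{-1}\|\le2r^q .
\]
Replace the $m$ blocks $\widetilde S$ in equation~\eqref{eq:U} by $-S$, one at a time. All factors are unitary and $m$ is even, so
\begin{equation}\label{eq:replace}
\|U_{m,q}(\theta)-gZ(\theta)g^{-1}\|\le2m\,r^q,\qquad
g=S(\chi_l)Z(\pi)S(\chi_{l-1})\cdots Z(\pi)S(\chi_1).
\end{equation}

\emph{The axis.} The operator $gZ(\theta)g^{-1}$ rotates by $\theta$ about the unit vector $\mathbf w$ defined by $\mathbf w\cdot\boldsymbol\sigma=g\sigma_zg^{-1}$. This vector depends only on $V$ and $m$. Substituting $Z(\pm\pi)=\mp i\sigma_z$, whose scalar factors cancel between $g$ and $g^{-1}$, gives
\[
2w_z=\tr(\sigma_zg\sigma_zg^{-1})
=\tr\big[\sigma_zS(\chi_l)\cdots\sigma_zS(\chi_1)\;\sigma_zS(-\chi_1)\cdots\sigma_zS(-\chi_l)\big].
\]
Conjugating every factor by $V^{-1}$ turns $S(\chi)$ into $Z(\chi)$ and $\sigma_z$ into $C=V^{-1}\sigma_zV$. This matrix has $C_{00}=|V_{00}|^2-|V_{10}|^2=h$ and $C_{11}=-h$. Read from right to left, the $m$ angles $-\chi_l,\dots,-\chi_1,\chi_1,\dots,\chi_l$ increase in steps of $2\pi/m$ and sum to zero. The lemma applies again, with $N=m$ and $\Phi=0$, and gives
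\[
w_z=\tfrac12\big[h^m+(-h)^m\big]=h^m .
\]

\emph{The gate.} Write $\mathbf w=(\cos\lambda\cos\psi,\cos\lambda\sin\psi,\sin\lambda)$ with $|\lambda|\le\pi/2$, which defines $\psi$. The target $Z(\psi)X(\theta)Z(-\psi)$ rotates by $\theta$ about $\mathbf w_0=(\cos\psi,\sin\psi,0)$. The two rotations differ in norm by $|\sin(\theta/2)|\,|\mathbf w-\mathbf w_0|$. With equation~\eqref{eq:replace}, the total error obeys
\begin{equation}\label{eq:sharp}
\eta\le2\sin(|\lambda|/2)+2m\,r^q,\qquad \sin\lambda=w_z .
\end{equation}
Since $2\sin(|\lambda|/2)=|\sin\lambda|/\cos(\lambda/2)\le\sqrt2\,|\sin\lambda|$, equation~\eqref{eq:main} follows. For $q=n$ and $n\le m\le n+1$, the inequalities $|h|\le r\le1$ bound its right side by $(2n+4)r^n$. \qed

\subsection*{Bounds on the device window}

With $\rho=\sqrt{a^2+d^2}$, equation~\eqref{eq:V} gives
\[
P_{\pi/2}=\frac{a^2}{\rho^2}\sin^2\frac{\pi\rho}{4},\qquad
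P_{\pi}=\frac{a^2}{\rho^2}\sin^2\frac{\pi\rho}{2}.
\]
On the window~\eqref{eq:window} we have $\rho<1.26$. The function $\sin x/x$ decreases on $(0,\pi)$, so at fixed $a$ both probabilities decrease with $|d|$.

At fixed $d$, write $a^2/\rho^2=1-d^2/\rho^2$. Both factors of $P_{\pi/2}$ then increase with $\rho$. Its extreme values are therefore $0.362$ at $(a,d)=(0.84,0.41)$ and $0.647$ at $(1.19,0)$, so $|h|\le0.3$. Both factors of $P_\pi$ are log-concave in $\rho$, so its minimum lies at a corner of the window. The corner values are $0.799$ at $(0.84,0.41)$ and $0.754$ at $(1.19,0.41)$, so $r\le\frac12$.

For $m=2$ we have $g=S(\chi_1)$, and equations~\eqref{eq:replace} and~\eqref{eq:sharp} hold for any $\chi_1$. Rotating the $z$ axis about an axis with $z$ component $h$ gives $w_z=h^2+(1-h^2)\cos\chi_1$. For $\cos\chi_1=-9/191$ and $0\le h^2\le0.09$, this lies between $-9/191$ and $9/191$. Hence $\eta\le0.0472+4\cdot2^{-q}$. For $m\ge4$, equation~\eqref{eq:sharp} gives $\eta\le\arcsin(0.3^m)+2m\,2^{-q}$. These two bounds and $1-F\le\frac23\eta^2$ give Table~\ref{tab}.

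For the comparison pulses, a $\pi$ gate with flip probability $P$ has infidelity at least $\frac23(1-P)$ with respect to every equatorial $\pi$ rotation. The square pulse has $1-P=0.246$ at $(1.19,0.41)$. On resonance the CORPSE segments commute and give a rotation by $a\pi$, so $1-P=\sin^2(0.095\pi)=0.086$ at $(1.19,0)$. An ideal BIR-4 pulse rotates by $\pi$ about an axis tilted by $\arctan(d/a)$~\cite{Pushp}, so $1-P=d^2/\rho^2=0.192$ at $(0.84,0.41)$.

\subsection*{Proof of Theorem~\ref{thm:lab}}

\emph{One level of nesting.} We first rederive the order tripling of ref.~\cite{Jones} in the uniform form needed here. A symmetric matrix in $SU(2)$, such as $W_k$, has the form
\[
W=\begin{pmatrix}u&-is\\-is&\bar u\end{pmatrix},\qquad s\in\mathbb R,\quad |u|^2+s^2=1 .
\]
Suppose $s>0$. By equation~\eqref{eq:nest}, the next level is $M_4$, where
\[
M_0=W,\qquad M_j=WZ(\gamma_j)M_{j-1}Z(\gamma_j)W,\qquad
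(\gamma_1,\dots,\gamma_4)=(-\xi,\,0,\,\pi,\,\pi-2\xi).
\]
At $u=0$ the off-diagonal entry of $M_j$ is $-i(-1)^j$. Let $\mu_j$ be the part of $(M_j)_{00}$ that is linear in $u$ and $\bar u$. Multiplying out gives $\mu_0=u$ and $\mu_j=2(-1)^ju-e^{i\gamma_j}\bar\mu_{j-1}$. With $\zeta=e^{i\xi}$,
\[
\mu_1=-2u-\bar\zeta\bar u,\qquad
\mu_2=(2+\zeta)u+2\bar u,\qquad
\mu_3=(2+\bar\zeta)\bar u,\qquad
\mu_4=\bar\zeta(1+4\cos\xi)u=0 .
\]
The entry $(M_4)_{00}$ is homogeneous of degree nine in $u,\bar u,s$. It is even in $s$, because each term contains an even number of off-diagonal factors. Substituting $s^2=1-u\bar u$ makes it an odd polynomial in $u,\bar u$ with no linear term. There is thus an absolute constant $K\ge1$ with $|(M_4)_{00}|\le K^2|u|^3$ for all $|u|\le1$.

On the disc $K|u|<1$ this entry has modulus below one, so the new value of $s$ never vanishes. That value is continuous in $u$ and equals $1$ at $u=0$, so it stays positive. By induction, if $s_0>0$ and $K|u_0|<1$, then
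\begin{equation}\label{eq:cubic}
s_k>0,\qquad K|u_k|\le(K|u_0|)^{3^k}.
\end{equation}

\emph{From the NOT gate to any rotation.} Every $A\in SU(2)$ satisfies $A^{\mathsf T}=\sigma_yA^{-1}\sigma_y$, so $\sigma_yW_k=A_k^{-1}\sigma_yA_k$. It follows that
\begin{equation}\label{eq:half}
\|A_k\sigma_zA_k^{-1}+\sigma_y\|=\|W_k+i\sigma_x\|=\sqrt{2-2s_k}\le\sqrt2\,|u_k|,
\end{equation}
where only the last step uses $s_k>0$. Hence $A_kZ(\theta)A_k^{-1}$ is within $\sqrt2\,|u_k|$ of the rotation by $\theta$ about $-y$. Conjugation by $Z(\pi/2)$ carries that rotation to $X(\theta)$. Moreover, $A_k^{-1}=W_k^{-1}A_k^{\mathsf T}$ and $W_k+W_k^{-1}=(2\operatorname{Re}u_k)I$, so $\|W_kA_k^{\mathsf T}+A_k^{-1}\|\le2|u_k|$. Inserting both estimates in equation~\eqref{eq:L} and using equation~\eqref{eq:cubic} gives
\begin{equation}\label{eq:Lbound}
\|L_k(\theta)+X(\theta)\|\le(2+\sqrt2)|u_k|\le4(K|u_0|)^{3^k}.
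\end{equation}

\emph{Part (i).} The square pulse is symmetric, so $W_0=V^2$. Then $|u_0|=r$ and $s_0=(a/\rho)\sin(\pi\rho/2)>0$, and equation~\eqref{eq:Lbound} is the claim.

\emph{Part (ii).} We use the ensemble controllability theorem of Li and Khaneja~\cite{Li}, restated in ref.~\cite{Robin}. For any such window, amplitude bound, target rotation and tolerance, it provides a finite two-quadrature waveform that obeys the bound and realizes the rotation within the tolerance throughout the window. We need it only once, at a fixed tolerance. Take the target $X(\pi/2)$, and choose a waveform $A_0$ with $\|A_0\sigma_zA_0^{-1}+\sigma_y\|\le1/(2K)$ on the window. Let $T_0$ be its duration.

The first equality in equation~\eqref{eq:half} gives $|u_0|\le1/(2K)$ and $s_0>0$. By equation~\eqref{eq:Lbound}, the error is at most $\eta$ once $3^k\ge\log_2(4/\eta)$. The smallest such $k$ has $3^k\le3\log_2(4/\eta)$, so the duration $4\cdot9^kT_0$ is at most $36\,T_0\log_2^2(4/\eta)$. Phase jumps before and after the sequence give an arbitrary gate. \qed

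\subsection*{Lower bound on the duration}

A linear lower bound, familiar from amplitude-only compensation~\cite{Low}, holds for any waveform. Let the duration be $T$, let the programmed amplitude be at most nominal, and set $d=0$. Denote the resulting rotation of the Bloch sphere by $R(a)$. Its Dyson series gives $\|\partial_a^nR\|\le(2\pi\nu_1T)^n$ for real $a$. A $\pi/2$ gate with error $O(|a-1|^n)$, for any choice of $\psi$, has $R_{zz}(a)=O(|a-1|^n)$. Without drive, $R_{zz}(0)=1$. Taylor's theorem about $a=1$ then requires $1\le(2\pi\nu_1T)^n/n!$, and so $2\pi\nu_1T\ge n/e$.

\subsection*{Data and code availability}

No experiments or simulations were performed. Device parameters are taken from ref.~\cite{Pushp}, and all other numbers are evaluations of the formulas above.

\end{document}
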